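\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\FP}{\mathcal{FP}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hbL}{\widehat{\overline{L}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the stochastic averaging principle\\ for spatial birth-and-death evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

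\begin{document}

\maketitle

\begin{quote}\textbf{Abstract:}
We consider an infinite birth-and-death system in $\R^d$ driven by a fast birth-and-death environment, with joint Markov operator $L^+ + \frac{1}{\e}L^-$.
Friesen and Kondratiev proved that its Fokker-Planck equation is well-posed and that, as $\e \to 0$, the law of the system converges to the evolution with averaged rates.
We give a short, self-contained proof of their theorem, based on the resolvent at positive real points.
A maximum principle shows that the resolvent maps states to states, and the averaging limit is identified by weak$^*$ compactness.
The proof also needs fewer hypotheses. All Lyapunov conditions and all conditions on the averaged rates can be dropped, and the mortality of the environment need not be bounded away from zero.
\end{quote}

\section{Introduction}

Spatial birth-and-death dynamics describe populations whose members appear and disappear in $\R^d$ at rates depending on the other members.
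For infinite populations one often studies the one-dimensional distributions in place of the process itself.
Their Fokker-Planck equation becomes a linear hierarchy for the correlation functions (see \cite{KKM08}).
Finkelshtein, Kondratiev and Kutoviy \cite{FKK12} solved this hierarchy for general rates with dominant mortality, using a semigroup on a weighted $L^1$-space.
Friesen and Kutoviy \cite{FKu16} relaxed the mortality condition and treated two types of particles.
Under further assumptions they also settled the delicate point that the solution comes from probability measures.

In this setting Friesen and Kondratiev \cite[Theorem 2.8]{FK17} obtained an averaging principle. If a system is driven by an ergodic environment running at speed $\e^{-1}$, then in the limit $\e \to 0$ its rates are replaced by their means under the invariant measure of the environment.
They treat finite systems in \cite{FK16}, and a logistic model with small mortality in \cite{FK17b}.
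The proof in \cite{FK17} constructs analytic semigroups by the perturbation theorems of \cite{TV06,AR91} and takes uniqueness from \cite{WZ06}.
For positivity it refers to \cite{FKu16}, which is where Lyapunov functions enter.
It then proves a spectral gap for the environment, lifts the resulting decay to a projective tensor product, and applies Kurtz's limit theorem for perturbed semigroups \cite{Kur73}.

The purpose of this work is to prove the whole theorem, well-posedness included, without these tools. There are three steps.
\begin{enumerate}
 \item \emph{Positivity.} In a bounded region, a solution of the resolvent equation has a signed density $p$. Testing the equation with the indicator of $\{p<0\}$ shows that this set is null. No auxiliary process is constructed, so explosion does not have to be excluded.
 \item \emph{Averaged rates.} Averaging over the environment is a contraction between the weighted $L^1$-spaces, and therefore preserves the mortality condition. Such an implication was expected, but left open, in \cite[Section 2.4]{FK17}.
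 \item \emph{The limit.} The Laplace transforms of the correlation functions are bounded uniformly in $\e$. Each weak$^*$ limit point is stationary for the environment and hence factorizes. Its first factor solves the averaged resolvent equation.
\end{enumerate}
Apart from basic analysis we use only the Hille-Yosida theorem, with its exponential formula, and Kolmogorov's extension theorem.

Several ingredients are known and are reproved here for completeness.
Lemma \ref{LEM:LENARD} is a form of Lenard's criterion \cite{Len73,Len75}.
Lemma \ref{LEM:HAT}, and the contraction of Kirkwood-Salsburg type behind Lemma \ref{LEM:STAT}, come from \cite{FKK12} (see also \cite{FK17}).
Proving positivity through the densities of a localized model is the strategy of \cite{KK16,FKu16}, and testing a resolvent equation with a sign is the classical idea behind dispersive operators \cite{Phi62}.
The invariant measure is obtained by the Krylov-Bogoliubov method.
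Our third step is an analytic counterpart of the compactness method of \cite{Kur92}.

Section two contains the setting and the results, and section three an example.
In section four we construct the evolution of states and the invariant measure.
Section five proves the averaging principle.

\section{Statement of the results}

\subsection{Harmonic analysis on the configuration space}

We use the formalism of \cite{KK02} and treat one and two components together.
Let $X^+$ and $X^-$ be copies of $\R^d$, and let $X$ be $X^+$, $X^-$ or their disjoint union.
Denote by $\Gamma$ the space of locally finite subsets of $X$, with the $\sigma$-algebra generated by the counting maps.
In the three cases we write $\Gamma^+$, $\Gamma^-$ and $\Gamma^2 = \Gamma^+ \times \Gamma^-$.
Let $\Gamma_0$ be the space of finite subsets.
The letter $\Lambda$ stands for a closed ball around the origin, taken in each copy of $\R^d$, and $\Gamma_{\Lambda}$ for the space of finite subsets of $\Lambda$.

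The Lebesgue-Poisson measure $\lambda$ on $\Gamma_0$ gives mass one to $\emptyset$ and equals $\frac{1}{n!}dx_1 \cdots dx_n$ on $n$-point sets. It satisfies the elementary identity
\begin{equation}\label{EQ:SPLIT}
 \int_{\Gamma_0}\sum_{\eta \subset \omega}H(\eta,\omega \setminus \eta)\,d\lambda(\omega) = \int_{\Gamma_0}\int_{\Gamma_0}H(\eta,\xi)\,d\lambda(\eta)d\lambda(\xi)
\end{equation}
for non-negative or integrable $H$.
Fix $C_{\pm} > 0$, put $C(x) = C_{\pm}$ on $X^{\pm}$, and let $C^{\eta} = \prod_{x \in \eta}C(x)$.
Let $\Lb$ and $\K$ be the Banach spaces of functions on $\Gamma_0$ with norms
\[
 \|G\| = \int_{\Gamma_0}|G(\eta)|C^{\eta}\,d\lambda(\eta), \qquad \|k\|_{\K} = \operatorname*{ess\,sup}_{\eta \in \Gamma_0}\frac{|k(\eta)|}{C^{\eta}}.
\]
Then $\K = \Lb^*$ under $\langle G,k\rangle = \int Gk\,d\lambda$.
As $\Lb$ is separable, bounded sequences in $\K$ have weak$^*$ convergent subsequences.
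We write $\one_{\emptyset}$ for the indicator of $\{\emptyset\}$.

Let $B_{bs}$ consist of the bounded measurable functions supported in some set $\{\eta \in \Gamma_{\Lambda} : |\eta| \leq n\}$. Put
\[
 (KG)(\gamma) = \sum_{\eta \Subset \gamma}G(\eta), \qquad \FP(\Gamma) = K(B_{bs}),
\]
where $\Subset$ indicates finite subsets.
A state, i.e.\ a probability measure $\mu$ on $\Gamma$, has correlation function $k_{\mu}$ if
\begin{equation}\label{EQ:CORR}
 \int_{\Gamma}KG\,d\mu = \langle G,k_{\mu}\rangle, \qquad G \in B_{bs}.
\end{equation}
Let $\Pc$ be the set of states with $k_{\mu} \in \K$ (the Ruelle bound).
For $\mu \in \Pc$, monotone convergence extends \eqref{EQ:CORR} to all $G \in \Lb$, and the series $KG$ then converges absolutely $\mu$-a.e.
When the choice of $X$ matters, we attach the index $C_+$, $C_-$ or $C$ to $\Lb$, $\K$ and $\Pc$.

\subsection{Birth-and-death evolutions}

For measurable $D,B: X \times \Gamma_0 \to \R$ consider the rates
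\begin{equation}\label{EQ:RATES}
 d(x,\gamma) = \sum_{\eta \Subset \gamma}D(x,\eta), \qquad b(x,\gamma) = \sum_{\eta \Subset \gamma}B(x,\eta),
\end{equation}
which are only used for $x \notin \gamma$, and the Markov operator
\[
 (LF)(\gamma) = \sum_{x \in \gamma}d(x,\gamma \setminus x)\bigl(F(\gamma \setminus x) - F(\gamma)\bigr) + \int_X b(x,\gamma)\bigl(F(\gamma \cup x) - F(\gamma)\bigr)dx.
\]
Set $D_{x,\eta}(\xi) = \sum_{\zeta \subset \eta}D(x,\zeta \cup \xi)$, so that $D_{x,\eta}(\emptyset) = d(x,\eta)$, and define $B_{x,\eta}$ in the same way. Let
\[
 M(\eta) = \sum_{x \in \eta}d(x,\eta \setminus x), \qquad
 c(\eta) = \sum_{x \in \eta}\Bigl(\|D_{x,\eta \setminus x}\| + \frac{1}{C(x)}\|B_{x,\eta \setminus x}\|\Bigr).
\]
We call the rates \emph{admissible} if there are $A,\nu \geq 0$ and $q \in [0,1)$ such that, for all $\eta \in \Gamma_0$ and $x \notin \eta$,
\begin{enumerate}
 \item[(A1)] $0 \leq d(x,\eta) \leq Ae^{\nu|\eta|}$ and $0 \leq b(x,\eta) \leq Ae^{\nu|\eta|}$;
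 \item[(A2)] $c(\eta) \leq (1+q)M(\eta)$.
\end{enumerate}
For such rates and $\mu \in \Pc$, \eqref{EQ:SPLIT} and \eqref{EQ:CORR} give
\begin{equation}\label{EQ:ABS}
 \int_{\Gamma}\Bigl(\sum_{x \in \gamma \cap \Lambda}\sum_{\eta \Subset \gamma \setminus x}|D(x,\eta)| + \int_{\Lambda}\sum_{\eta \Subset \gamma}|B(x,\eta)|dx\Bigr)d\mu(\gamma)
 \leq \|k_{\mu}\|_{\K}\int_{\Lambda}C(x)c(\{x\})dx.
\end{equation}
Since $c(\{x\}) \leq 2A$, the series for the rates occurring in $L$ converge absolutely almost everywhere.

By a \emph{solution of the Fokker-Planck equation} for $L$ we mean a family $(\mu_t)_{t \geq 0} \subset \Pc$ for which $\|k_{\mu_t}\|_{\K}$ is locally bounded in $t$ and
\begin{equation}\label{EQ:FPE}
 \int_{\Gamma}F\,d\mu_t = \int_{\Gamma}F\,d\mu_0 + \int_0^t\int_{\Gamma}LF\,d\mu_s\,ds, \qquad F \in \FP(\Gamma), \ t \geq 0.
\end{equation}
This is the uniqueness class of \cite{FK17}; see conditions (b1)--(b3) of Theorem 2.3 there.

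\begin{theorem}\label{TH:FPE}
 Let the rates be admissible. Then $LF \in L^1(\mu)$ for all $F \in \FP(\Gamma)$ and $\mu \in \Pc$, and for each $\mu_0 \in \Pc$ the Fokker-Planck equation has exactly one solution.
 It satisfies $\|k_{\mu_t}\|_{\K} \leq \|k_{\mu_0}\|_{\K}$. The function $t \mapsto \int LF\,d\mu_t$ is continuous, so \eqref{EQ:FPE} holds in differential form for every $t \geq 0$.
\end{theorem}

\subsection{The environment}

The environment has rates $d^-,b^-$ on $X^-$. The associated objects are denoted by $L^-$, $D^-$, $B^-$, $M_-$ and $c_-$. We assume:
\begin{enumerate}
 \item[(E)] The rates $d^-,b^-$ are admissible, and $M_-(\eta^-) > 0$ whenever $\eta^- \neq \emptyset$.
\end{enumerate}

\begin{theorem}\label{TH:INV}
 Under (E), the Fokker-Planck equation for $L^-$ has exactly one stationary solution $\mu_{\inv} \in \Pc_{C_-}$. Its correlation function satisfies $\|k_{\inv}\|_{\K} \leq 1$.
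\end{theorem}

\subsection{The system}

The system has rates $d^+(x,\gamma)$ and $b^+(x,\gamma)$, where $x \in X^+$ and $\gamma = (\gamma^+,\gamma^-) \in \Gamma^2$.
We set them equal to zero for $x \in X^-$, and denote the associated objects by $L^+$, $D^+$, $B^+$, $M_+$ and $c_+$. We assume:
\begin{enumerate}
 \item[(S)] The rates $d^+,b^+$ are admissible on $X^+ \sqcup X^-$.
\end{enumerate}

\subsection{The averaged process}

Let $\overline{L}$ be the Markov operator on $\Gamma^+$ with rates
\begin{equation}\label{EQ:AVRATES}
 \overline{d}(x,\gamma^+) = \int_{\Gamma^-}d^+(x,\gamma)\,d\mu_{\inv}(\gamma^-), \qquad
 \overline{b}(x,\gamma^+) = \int_{\Gamma^-}b^+(x,\gamma)\,d\mu_{\inv}(\gamma^-).
\end{equation}

\begin{proposition}\label{PROP:AV}
 Under (E) and (S), the rates $\overline{d},\overline{b}$ are admissible on $X^+$, with the same $q$ as $d^+,b^+$.
\end{proposition}

\subsection{Stochastic averaging principle}

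We let $L^-$ act on functions on $\Gamma^2$ through the variable $\gamma^-$.

\begin{theorem}\label{TH:MAIN}
 Assume (E) and (S).
 \begin{enumerate}
  \item[(a)] For all $\mu_0 \in \Pc_C$ and $\e > 0$, the Fokker-Planck equation for $L^+ + \frac{1}{\e}L^-$ has exactly one solution $(\mu_t^{\e})_{t \geq 0} \subset \Pc_C$ starting from $\mu_0$.
  \item[(b)] For all $\overline{\mu}_0 \in \Pc_{C_+}$, the Fokker-Planck equation for $\overline{L}$ has exactly one solution $(\overline{\mu}_t)_{t \geq 0} \subset \Pc_{C_+}$ starting from $\overline{\mu}_0$.
  \item[(c)] If $\overline{\mu}_0$ is the marginal of $\mu_0$ on $\Gamma^+$, then for all $F \in \FP(\Gamma^+)$ and $T > 0$
  \[
   \lim_{\e \to 0}\ \sup_{t \in [0,T]}\left|\int_{\Gamma^2}F(\gamma^+)\,d\mu_t^{\e}(\gamma) - \int_{\Gamma^+}F\,d\overline{\mu}_t\right| = 0.
  \]
 \end{enumerate}
 The solutions in (a) and (b) have the further properties listed in Theorem \ref{TH:FPE}.
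\end{theorem}

\begin{remark}
 This contains \cite[Theorem 2.8]{FK17}.
 Conditions (E1) and (S1) of that paper give \eqref{EQ:RATES} and (A1), once their polynomial factor is absorbed into $e^{\nu|\eta|}$.
 Its conditions (E2) and (S2) read $c_{\pm} \leq a_{\pm}M_{\pm}$ with $a_{\pm} < 2$, which is (A2).
 Its assumption $\inf_{\eta^- \neq \emptyset}M_-(\eta^-) > 0$ implies the second half of (E).
 The remaining hypotheses (E3), (S3) and (AV1)--(AV3) are not needed.
\end{remark}

\section{Example}

We modify the first example of \cite{FK17} so that the environment may be arbitrarily slow in parts of space.
Let $m: \R^d \to (0,1]$ be measurable, let $\kappa_{\pm} > 0$, and let $\psi,\phi^{\pm} \geq 0$ be integrable.
With $E_f(x,\gamma) = \sum_{y \in \gamma}f(x-y)$, take
\[
 d^- = m(x), \quad b^- = \kappa_- m(x)e^{-E_{\psi}(x,\gamma^-)}, \quad d^+ = 1, \quad b^+ = \kappa_+e^{-E_{\phi^+}(x,\gamma^+) - E_{\phi^-}(x,\gamma^-)}.
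\]
Then $B^-_{x,\eta}(\xi) = b^-(x,\eta)\prod_{y \in \xi}(e^{-\psi(x-y)} - 1)$ has norm at most $\kappa_- m(x)e^{C_-\beta(\psi)}$, where $\beta(f) = \int(1 - e^{-f})dx$. The norm of $B^+_{x,\eta}$ is bounded in the same way.
Hence (E) and (S) hold if
\[
 \kappa_- e^{C_-\beta(\psi)} < C_-, \qquad \kappa_+e^{C_+\beta(\phi^+) + C_-\beta(\phi^-)} < C_+.
\]
Theorem \ref{TH:MAIN} applies even if $\inf m = 0$, a case excluded in \cite{FK17}.

\section{Proof of Theorem \ref{TH:FPE} and Theorem \ref{TH:INV}}

Throughout this section the rates are admissible.

\subsection{Proof of Theorem \ref{TH:FPE}}

Call a function on $\Gamma_{\Lambda}$ \emph{exponentially bounded} if its modulus is at most $A'e^{\nu'|\eta|}$ for some $A',\nu'$. Such a measurable function is $\lambda$-integrable.
Let $\Ec_{\Lambda}$ be the space of these functions, extended by zero to $\Gamma_0$, and let $\Ec = \bigcup_{\Lambda}\Ec_{\Lambda}$. By (A1),
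\[
 B_{bs} \subset \Ec \subset \Dc := \{G \in \Lb : MG \in \Lb\}.
\]
M\"obius inversion, $G(\omega) = \sum_{\eta \subset \omega}(-1)^{|\omega \setminus \eta|}KG(\eta)$, shows that $K$ maps $\Ec_{\Lambda}$ bijectively onto the exponentially bounded measurable functions of $\gamma \cap \Lambda$.
Together with \eqref{EQ:SPLIT} it gives, for $k \in \K$ and $G \in \Ec_{\Lambda}$,
\begin{equation}\label{EQ:DENS}
 \langle G,k\rangle = \int_{\Gamma_{\Lambda}}KG \cdot p_{\Lambda}\,d\lambda, \qquad \text{where} \quad p_{\Lambda}(\eta) = \int_{\Gamma_{\Lambda}}(-1)^{|\xi|}k(\eta \cup \xi)\,d\lambda(\xi).
\end{equation}
All integrals converge absolutely. We call $p_{\Lambda}$ the \emph{local density} of $k$. Let
\[
 \Sc = \{k \in \K : k(\emptyset) = 1, \text{ and } \langle G,k\rangle \geq 0 \text{ for all } G \in \Ec \text{ with } KG \geq 0\}.
\]
This set is weak$^*$ closed, since $k(\emptyset) = \langle\one_{\emptyset},k\rangle$.

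\begin{lemma}\label{LEM:LENARD}
 The map $\mu \mapsto k_{\mu}$ is a bijection from $\Pc$ onto $\Sc$.
\end{lemma}
\begin{proof}
 Let $\mu \in \Pc$. Then $k_{\mu} \in \Sc$ by \eqref{EQ:CORR}. By \eqref{EQ:DENS} the law of $\gamma \cap \Lambda$ is $p_{\Lambda}d\lambda$, so $k_{\mu}$ determines $\mu$.
 Conversely, if $k \in \Sc$, then \eqref{EQ:DENS} shows that each $p_{\Lambda}d\lambda$ is a probability measure.
 These measures are consistent, because $\langle G,k\rangle$ does not depend on $\Lambda$.
 By Kolmogorov's theorem they are the projections of a state, whose correlation function is $k$ by \eqref{EQ:DENS}.
\end{proof}

For $G \in \Dc$ define
\begin{equation}\label{EQ:HAT}
 (\hL G)(\omega) = \sum_{\eta \subset \omega}\Bigl(-G(\eta)\sum_{x \in \eta}D_{x,\eta \setminus x}(\omega \setminus \eta) + \int_X G(\eta \cup x)B_{x,\eta}(\omega \setminus \eta)\,dx\Bigr).
\end{equation}
Note that $\hL\one_{\emptyset} = 0$.

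\begin{lemma}\label{LEM:HAT}
 We have $\hL = -M + Q$ with
 \begin{equation}\label{EQ:REL}
  \|QG\| \leq q\|MG\|, \qquad G \in \Dc.
 \end{equation}
 For $G \in \Ec$, the identity $LKG = K\hL G$ holds on $\Gamma_0$, and it holds in $L^1(\mu)$ for each $\mu \in \Pc$.
\end{lemma}
\begin{proof}
 Let $G^{\sharp}$ be the right-hand side of \eqref{EQ:HAT} with every summand and integrand replaced by its modulus.
 Apply \eqref{EQ:SPLIT}, and in the birth term also its special case
 $\int\int_X f(x,\eta)\,dx\,d\lambda(\eta) = \int\sum_{x \in \eta}f(x,\eta \setminus x)\,d\lambda(\eta)$.
 This gives $\|G^{\sharp}\| = \|cG\|$.
 The death terms with $\eta = \omega$ add up to $-MG$ and contribute $\|MG\|$ to this norm.
 The remaining terms form $QG$, so $\|QG\| \leq \|cG\| - \|MG\| \leq q\|MG\|$.

 For $G \in \Ec$, the definitions of $K$ and $L$ give
 \[
  (LKG)(\gamma) = \sum_{\eta \Subset \gamma}\Bigl(-G(\eta)\sum_{x \in \eta}d(x,\gamma \setminus x) + \int_X G(\eta \cup x)b(x,\gamma)\,dx\Bigr).
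 \]
 Insert $d(x,\gamma \setminus x) = \sum_{\xi \Subset \gamma \setminus \eta}D_{x,\eta \setminus x}(\xi)$ and $b(x,\gamma) = \sum_{\xi \Subset \gamma \setminus \eta}B_{x,\eta}(\xi)$, and group the terms by $\omega = \eta \cup \xi$. The result is $K\hL G(\gamma)$.
 For finite $\gamma$ the sums are finite, and the integrands are bounded with compact support.
 For $\mu$-a.e.\ $\gamma$ the rearrangement is justified by \eqref{EQ:ABS} and $KG^{\sharp} \in L^1(\mu)$.
\end{proof}

Consequently, for $k_t = k_{\mu_t}$, equation \eqref{EQ:FPE} is equivalent to
\begin{equation}\label{EQ:HIER}
 \langle G,k_t\rangle = \langle G,k_0\rangle + \int_0^t\langle\hL G,k_s\rangle\,ds, \qquad G \in B_{bs}.
\end{equation}

We recall the Hille-Yosida theorem and the exponential formula \cite[Chapter 1, Theorems 3.1 and 8.3]{Paz83}.
Suppose that a densely defined operator has a resolvent $R_z$ with $\|zR_z\| \leq 1$ for all $z > 0$.
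Then it generates a strongly continuous contraction semigroup $T(t)$, and in the strong sense
\begin{equation}\label{EQ:HY}
 R_z = \int_0^{\infty}e^{-zt}T(t)\,dt, \qquad T(t) = \lim_{n \to \infty}\Bigl(\frac{n}{t}R_{n/t}\Bigr)^n \quad (t > 0).
\end{equation}

\begin{proposition}\label{PROP:SG}
 The operator $(\hL,\Dc)$ generates a strongly continuous contraction semigroup $T(t)$ on $\Lb$, and $B_{bs}$ is a core.
 For $k_0 \in \K$, the only solution of \eqref{EQ:HIER} that is locally bounded in $\K$ is $k_t = T(t)^*k_0$.
\end{proposition}
\begin{proof}
 Let $z > 0$. By \eqref{EQ:REL}, $V = Q(z+M)^{-1}$ has norm at most $q$. Hence $z - \hL = (1-V)(z+M)$ has the bounded inverse
 \begin{equation}\label{EQ:NEUMANN}
  R_z = (z+M)^{-1}\sum_{n \geq 0}V^n.
 \end{equation}
 Since $M \geq 0$ and $\Lb$ is an $L^1$-space, $\|(z+M)G\| = z\|G\| + \|MG\|$.
 With \eqref{EQ:REL} this gives $\|(z - \hL)G\| \geq z\|G\|$, so the Hille-Yosida theorem applies.
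 Truncation shows that $B_{bs}$ is dense in $\Dc$ for the norm $\|(1+M)G\|$. By \eqref{EQ:REL} it is therefore a core.

 Clearly $T(t)^*k_0$ solves \eqref{EQ:HIER}. Let $k_t$ be any locally bounded solution.
 By approximation it is weak$^*$ continuous and satisfies \eqref{EQ:HIER} for all $G \in \Dc$.
 For $G \in \Dc$ and $0 \leq s \leq t$ put $G_s = T(t-s)G \in \Dc$. As $h \to 0$,
 \begin{align*}
  \frac{\langle G_{s+h},k_{s+h}\rangle - \langle G_s,k_s\rangle}{h}
  &= \Bigl\langle\frac{G_{s+h} - G_s}{h},k_{s+h}\Bigr\rangle + \Bigl\langle G_s,\frac{k_{s+h} - k_s}{h}\Bigr\rangle \\
  &\longrightarrow -\langle\hL G_s,k_s\rangle + \langle\hL G_s,k_s\rangle = 0.
 \end{align*}
 Thus $\langle G,k_t\rangle = \langle T(t)G,k_0\rangle$.
\end{proof}

The next proposition replaces all Lyapunov conditions.

\begin{proposition}\label{PROP:POS}
 The operators $zR_z^*$, $z > 0$, and $T(t)^*$, $t \geq 0$, map $\Sc$ into itself.
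\end{proposition}
\begin{proof}
 By \eqref{EQ:HY} and the weak$^*$ closedness of $\Sc$, it suffices to treat $zR_z^*$. Let $k_0 \in \Sc$.
 From $\hL\one_{\emptyset} = 0$ we get $(zR_z^*k_0)(\emptyset) = 1$.

 Let $\chi$ be multiplication by the indicator of $\Gamma_{\Lambda}$.
 Replacing $V$ by $\chi V$ in \eqref{EQ:NEUMANN} gives the inverse $R_z^{\Lambda}$ of $z + M - \chi Q$.
 As $\Lambda \uparrow X$, each $(\chi V)^n$ tends strongly to $V^n$ and has norm at most $q^n$. Hence $R_z^{\Lambda} \to R_z$ strongly.
 The function $k = (R_z^{\Lambda})^*k_0 \in \K$ satisfies
 \begin{equation}\label{EQ:LOCAL}
  \langle G,k_0\rangle = \langle zG - \chi\hL G,k\rangle, \qquad G \in \Ec_{\Lambda}.
 \end{equation}

 Fix a version $p$ of the local density of $k$ in $\Lambda$, and let $N = \{\eta \in \Gamma_{\Lambda} : p(\eta) < 0\}$.
 Write $F(\gamma) = \one_N(\gamma \cap \Lambda)$ as $F = KG$ with $G \in \Ec_{\Lambda}$.
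 On $\Gamma_{\Lambda}$ we have $K\chi\hL G = LF$ by Lemma \ref{LEM:HAT}.
 Births outside $\Lambda$ do not change $F$, so $LF$ is exponentially bounded on $\Gamma_{\Lambda}$ by (A1). Hence $\chi\hL G \in \Ec_{\Lambda}$.
 Since $0 \leq F \leq 1$ and the rates are non-negative, we have $LF \leq 0$ on $N$, where $F = 1$, and $LF \geq 0$ on $\Gamma_{\Lambda} \setminus N$, where $F = 0$.
 In both cases $LF \cdot p \geq 0$. Now \eqref{EQ:LOCAL} and \eqref{EQ:DENS} yield
 \[
  0 \leq \langle G,k_0\rangle = z\int_N p\,d\lambda - \int_{\Gamma_{\Lambda}}LF \cdot p\,d\lambda \leq z\int_N p\,d\lambda.
 \]
 Therefore $\lambda(N) = 0$.

 Finally, let $H \in \Ec$ with $KH \geq 0$. For all large $\Lambda$ we have $H \in \Ec_{\Lambda}$, and so
 $\langle R_z^{\Lambda}H,k_0\rangle = \int_{\Gamma_{\Lambda}}KH \cdot p\,d\lambda \geq 0$.
 Letting $\Lambda \uparrow X$ gives $\langle H,R_z^*k_0\rangle \geq 0$.
\end{proof}

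By Proposition \ref{PROP:POS} and Lemma \ref{LEM:LENARD}, $T(t)^*k_{\mu_0}$ is the correlation function of a unique state $\mu_t \in \Pc$.
By Proposition \ref{PROP:SG} these states form the only solution of the Fokker-Planck equation, and $\|k_{\mu_t}\|_{\K} \leq \|k_{\mu_0}\|_{\K}$.
Moreover, $\int LKG\,d\mu_t = \langle T(t)\hL G,k_{\mu_0}\rangle$ is continuous in $t$. This proves Theorem \ref{TH:FPE}.

\subsection{Proof of Theorem \ref{TH:INV}}

Call $k \in \K$ \emph{stationary} for $\hL$ if $\langle\hL G,k\rangle = 0$ for all $G \in B_{bs}$.

\begin{lemma}\label{LEM:STAT}
 Two stationary functions that agree a.e.\ on $\{M = 0\}$ are equal.
\end{lemma}
\begin{proof}
 By \eqref{EQ:REL}, their difference $u$ satisfies $|\langle MG,u\rangle| = |\langle QG,u\rangle| \leq q\|u\|_{\K}\|MG\|$ for all $G \in B_{bs}$.
 Hence $M(\eta)|u(\eta)| \leq q\|u\|_{\K}M(\eta)C^{\eta}$ for a.e.\ $\eta$.
 As $u$ vanishes where $M$ does, $\|u\|_{\K} \leq q\|u\|_{\K}$, and so $u = 0$.
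\end{proof}

Now take $L = L^-$. By (E), $M_-$ vanishes only at $\emptyset$, where every correlation function equals one. So there is at most one stationary state in $\Pc_{C_-}$.
For existence, note that $\one_{\emptyset} \in \Sc$ is the correlation function of $\delta_{\emptyset}$.
The functions $k_z = zR_z^*\one_{\emptyset}$ lie in $\Sc$, have norm at most one, and satisfy
\[
 \langle\hL^-G,k_z\rangle = z\langle G,k_z - \one_{\emptyset}\rangle \longrightarrow 0 \quad \text{as } z \to 0, \qquad G \in B_{bs}.
\]
Any weak$^*$ limit point $k_{\inv}$ as $z \to 0$ is therefore stationary, lies in $\Sc$ and has norm at most one. This proves Theorem \ref{TH:INV}.

\begin{remark}
 Exponential ergodicity is not used below, but it follows quickly when $M_* = \inf_{\eta^- \neq \emptyset}M_-(\eta^-) > 0$.
 Put $\theta = (1-q)M_*$ and consider the seminorm $|G|_* = \|G\| - |G(\emptyset)|$. By \eqref{EQ:REL},
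 \[
  |(z - \hL^-)G|_* \geq z|G|_* + (1-q)\|M_-G\| \geq (z + \theta)|G|_*,
 \]
 so $|T(t)G|_* \leq e^{-\theta t}|G|_*$ by \eqref{EQ:HY}.
 Since $k_{\mu_0} - k_{\inv}$ vanishes at $\emptyset$, duality gives $\|k_{\mu_t} - k_{\inv}\|_{\K} \leq e^{-\theta t}\|k_{\mu_0} - k_{\inv}\|_{\K}$.
 This recovers \cite[Theorem 2.5]{FK17}.
\end{remark}

\section{Proof: Stochastic averaging principle}

Assume (E) and (S). Define $J: \Lb_{C_+} \to \Lb_C$ and $P: \Lb_C \to \Lb_{C_+}$ by
\[
 (JG)(\eta) = G(\eta^+)\one_{\emptyset}(\eta^-), \qquad (PH)(\eta^+) = \int_{\Gamma_0^-}H(\eta^+,\eta^-)k_{\inv}(\eta^-)\,d\lambda(\eta^-).
\]
Their adjoints are $J^*k = k(\cdot,\emptyset)$ and $(P^*h)(\eta) = h(\eta^+)k_{\inv}(\eta^-)$.
By Theorem \ref{TH:INV}, $\|P\| \leq 1$ and $P\one_{\emptyset} = \one_{\emptyset}$.
Since $(KJG)(\gamma) = (KG)(\gamma^+)$, the marginal on $\Gamma^+$ of a state $\mu \in \Pc_C$ has correlation function $J^*k_{\mu}$.

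\subsection*{Step 1. The environment on the product space}

Regard $d^-,b^-$ as rates on $X^+ \sqcup X^-$, with kernels that vanish if $x \in X^+$ or $\eta^+ \neq \emptyset$.
The functions $M$ and $c$ of these rates are $M_-(\eta^-)$ and $c_-(\eta^-)$, so the rates remain admissible.
The corresponding operator \eqref{EQ:HAT} is $\hL^-$ acting in the variable $\eta^-$. In particular $\hL^-J = 0$.

\begin{lemma}\label{LEM:FACT}
 If $k \in \K_C$ is stationary for $\hL^-$, then $k = P^*J^*k$.
\end{lemma}
\begin{proof}
 By Fubini's theorem, $k(\eta^+,\emptyset)k_{\inv}(\eta^-)$ is stationary as well.
 It agrees with $k$ on $\{M_- = 0\} = \{\eta^- = \emptyset\}$, so Lemma \ref{LEM:STAT} applies.
\end{proof}

\subsection*{Step 2. The scaled dynamics}

The rates of $L^+ + \frac{1}{\e}L^-$ have $M = M_+ + \frac{1}{\e}M_-$ and $c = c_+ + \frac{1}{\e}c_-$.
They are therefore admissible, and Theorem \ref{TH:FPE} gives Theorem \ref{TH:MAIN}(a).

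\subsection*{Step 3. The averaged dynamics}

\begin{proof}[Proof of Proposition \ref{PROP:AV}]
 Let $\eta \in \Gamma_0^+$, identified with $(\eta,\emptyset)$, and let $x \in X^+ \setminus \eta$.
 By (A2), the function $D^+_{x,\eta}(\emptyset,\cdot) = \sum_{\zeta \subset \eta}D^+(x,\zeta,\cdot)$ lies in $\Lb_{C_-}$.
 By M\"obius inversion so does $D^+(x,\eta,\cdot)$, and the same holds for $B^+$.
 Thus $\overline{D}(x,\cdot) = PD^+(x,\cdot)$ and $\overline{B}(x,\cdot) = PB^+(x,\cdot)$ are defined at every such $\eta$.
 By \eqref{EQ:CORR} these kernels represent the rates \eqref{EQ:AVRATES} in the form \eqref{EQ:RATES}.
 This holds at all finite configurations. It also holds almost everywhere for each $\mu \in \Pc_{C_+}$, by Fubini's theorem and \eqref{EQ:ABS} for $\mu \otimes \mu_{\inv}$.
 Moreover,
 \begin{equation}\label{EQ:AVKERNEL}
  \overline{D}_{x,\eta} = PD^+_{x,\eta}, \qquad \overline{B}_{x,\eta} = PB^+_{x,\eta}.
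 \end{equation}
 The averaged rates are non-negative. They satisfy (A1), because $\|P\| \leq 1$ gives
 \[
  \overline{d}(x,\eta) + C_+^{-1}\overline{b}(x,\eta) \leq c_+(\eta \cup x) \leq 2M_+(\eta \cup x) \leq 2A(|\eta| + 1)e^{\nu|\eta|}.
 \]

 To prove (A2), let $f \in \Lb_C$ and apply $\|P\| \leq 1$ to $f - f(\emptyset)\one_{\emptyset}$. This gives
 \[
  \|Pf\| - |Pf(\emptyset)| + |Pf(\emptyset) - f(\emptyset)| \leq \|f\| - |f(\emptyset)|.
 \]
 For $y \in \eta$ take $f = D^+_{y,\eta \setminus y}$, for which $f(\emptyset) = d^+(y,\eta \setminus y)$ and $Pf(\emptyset) = \overline{d}(y,\eta \setminus y)$.
 Add the inequality $C_+^{-1}\|\overline{B}_{y,\eta \setminus y}\| \leq C_+^{-1}\|B^+_{y,\eta \setminus y}\|$ and sum over $y$.
 With all functions evaluated at $\eta$, we obtain
 \[
  \overline{c} - \overline{M} + |\overline{M} - M_+| \leq c_+ - M_+ \leq qM_+ \leq q\overline{M} + |\overline{M} - M_+|.
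 \]
 Hence $\overline{c} \leq (1+q)\overline{M}$.
\end{proof}

Theorem \ref{TH:FPE} now gives Theorem \ref{TH:MAIN}(b).
In formula \eqref{EQ:HAT} for $\hL^+JG$, only subsets with $\eta^- = \emptyset$ contribute.
Integrating against $k_{\inv}(\omega^-)$ and using \eqref{EQ:AVKERNEL}, we find that the operator associated with $\overline{L}$ satisfies
\begin{equation}\label{EQ:PLJ}
 \hbL G = P\hL^+JG, \qquad G \in B_{bs}(\Gamma_0^+).
\end{equation}

\subsection*{Step 4. Passage to the limit}

Let $k_t^{\e}$ and $\overline{k}_t$ be the correlation functions of $\mu_t^{\e}$ and $\overline{\mu}_t$. Put $k_0 = k_{\mu_0}$, so that $\overline{k}_0 = J^*k_0$.
Let $R_z^{\e}$ and $\overline{R}_z$ be the resolvents of $\hL^+ + \frac{1}{\e}\hL^-$ and $\hbL$.

\begin{proposition}\label{PROP:RES}
 For each $z > 0$ we have $J^*(R_z^{\e})^*k_0 \to (\overline{R}_z)^*\overline{k}_0$ in the weak$^*$ topology as $\e \to 0$.
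\end{proposition}
\begin{proof}
 The functions $r_{\e} = (R_z^{\e})^*k_0$ have norm at most $\|k_0\|_{\K}/z$ and satisfy
 \begin{equation}\label{EQ:RESEPS}
  \bigl\langle(z - \hL^+ - \e^{-1}\hL^-)H,r_{\e}\bigr\rangle = \langle H,k_0\rangle, \qquad H \in B_{bs}(\Gamma_0^2).
 \end{equation}
 Let $r$ be their weak$^*$ limit along some sequence $\e_n \to 0$.
 Multiplying \eqref{EQ:RESEPS} by $\e$ and passing to the limit shows that $r$ is stationary for $\hL^-$. Thus $r = P^*J^*r$ by Lemma \ref{LEM:FACT}.

 Now take $H = JG$ with $G \in B_{bs}(\Gamma_0^+)$. The singular term in \eqref{EQ:RESEPS} vanishes, because $\hL^-J = 0$.
 In the limit we obtain, using $PJG = G$ and \eqref{EQ:PLJ},
 \[
  \langle G,\overline{k}_0\rangle = \langle(z - \hL^+)JG,P^*J^*r\rangle = \langle(z - \hbL)G,J^*r\rangle.
 \]
 As $B_{bs}(\Gamma_0^+)$ is a core for $\hbL$, this means $J^*r = (\overline{R}_z)^*\overline{k}_0$.
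 This holds for every limit point $r$, and the claim follows by compactness.
\end{proof}

To finish, let $F = KG$ with $G \in B_{bs}(\Gamma_0^+)$. The difference in Theorem \ref{TH:MAIN}(c) is
\[
 \varphi_{\e}(t) = \langle JG,k_t^{\e}\rangle - \langle G,\overline{k}_t\rangle.
\]
Using $\hL^-J = 0$ once more, we have for all $\e > 0$ and $t \geq 0$
\[
 |\varphi_{\e}(t)| \leq 2\|G\|\,\|k_0\|_{\K}, \qquad |\varphi_{\e}'(t)| \leq \bigl(\|\hL^+JG\| + \|\hbL G\|\bigr)\|k_0\|_{\K}.
\]
By the Arzel\`a-Ascoli theorem, every sequence $\e_n \to 0$ has a subsequence along which $\varphi_{\e}$ converges locally uniformly to a bounded continuous function $\varphi$.
Dominated convergence, \eqref{EQ:HY} and Proposition \ref{PROP:RES} give
\[
 \int_0^{\infty}e^{-zt}\varphi(t)\,dt = \lim_{\e \to 0}\bigl\langle G,J^*(R_z^{\e})^*k_0 - (\overline{R}_z)^*\overline{k}_0\bigr\rangle = 0, \qquad z > 0.
\]
The Laplace transform is injective, so $\varphi = 0$. Hence $\varphi_{\e} \to 0$ locally uniformly, which is Theorem \ref{TH:MAIN}(c). \qed

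\end{document}
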